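\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linearization discs of $p$-adic quadratic maps:\\
a short proof of the exact radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lindahl's theorem on the exact linearization disc of
$\lambda x+a_2x^2$ over $\Cp$, for $p$ odd and $p^{-1}<|1-\lambda|<1$, and of
his general estimate for power series. Once the second fixed point is sent to
infinity, the quadratic map is linear up to terms of size $|1-\lambda|^2$,
and only the small divisors below this threshold affect the radius. A single
product formula handles the small divisors of every multiplier. The same
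argument shows that, in the above range, no normalized power series has a
smaller linearization disc than the quadratic map.
\end{abstract}

\vspace{1.5ex}\noindent {\bf Mathematics Subject Classification (2020):}
37P20, 37P05, 37F50, 32P05

\vspace{1.5ex}\noindent {\bf Key words:} linearization, small divisors,
quadratic map, $p$-adic numbers

\section{Introduction}

Let $\Cp$ be the field of complex $p$-adic numbers, with $|p|=1/p$. We
consider a non-linear convergent power series over $\Cp$,
\begin{equation}\label{eq f}
f(x)=x_0+\lambda(x-x_0)+\sum_{i\geq 2}a_i(x-x_0)^i,
\qquad a=\sup_{i\geq 2}|a_i|^{1/(i-1)},
\end{equation}
whose multiplier satisfies $|\lambda|=1$ and is not a root of unity. The
Schr\"oder equation
\begin{equation}\label{eq schroder}
g\circ f=\lambda g,\qquad g(x_0)=0,\quad g'(x_0)=1,
\end{equation}
has exactly one formal solution $g$, and Herman and Yoccoz \cite{HY} showed
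that it converges near $x_0$. The \emph{linearization disc} $\Delta_f(x_0)$
is the largest disc about $x_0$ on which $g$ converges, is one-to-one, and
satisfies (\ref{eq schroder}).

Early estimates of this disc are due to Ben-Menahem \cite{BM}, to Thiran,
Verstegen and Weyers \cite{TVW}, and to Pettigrew, Roberts and Vivaldi
\cite{PRV}. Lindahl \cite{L09} found a lower bound valid for every $f$ and,
as his main result, the exact disc of a quadratic map when $p$ is odd and
$p^{-1}<|1-\lambda|<1$. In \cite{L13} he amended the formula for the radius
and extended the result to a larger class of power series.

These two papers contain the only proofs known to us. Both locate the roots
of unity relative to $\lambda$, deduce the value of each small divisor
$|1-\lambda^n|$, estimate the product of the divisors case by case, and
conclude by the Weierstrass Preparation Theorem. In the quadratic case
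\cite{L09} also follows the largest term in the recurrence for the
coefficients of $g$. This term moves between two positions, according to the
divisibility of certain binomial coefficients. Injectivity on the full disc
then takes an additional, sharper estimate of the product
\cite[Section 4]{L13}.

Our proof rests on two observations. First, in the M\"obius coordinate that
puts the second fixed point at infinity, every non-linear coefficient of the
quadratic map has absolute value $|1-\lambda|^2$. The hypotheses on $p$ and
$\lambda$ ensure that $|1-\lambda^n|$ is below this value exactly when
$p\mid n$. Hence only every $p$th coefficient of the conjugacy matters, and
the size of each is read off from the one before. Second, the product of the
small divisors can be counted in the way Legendre counted the factors $p$ in
$n!$. This gives one identity for all multipliers, which yields convergence,
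injectivity, and divergence on the boundary together. The geometry of the
roots of unity, the division into cases, the sharper product estimate and the
preparation theorem all drop out of the quadratic theorem.

The ingredients have precedents. The recurrence (\ref{eq recurrence}), the
bound (\ref{eq crude}), and the use of a strictly largest term are taken from
Lindahl \cite{L04,L09}. Analogues of Legendre's formula for products
$\prod|1-\lambda^n|$ are familiar in the theory of $p$-adic $q$-difference
equations, see Di Vizio \cite[Section 4.1]{DV}. Sending two nearby fixed
points to $0$ and $\infty$ is a standard step in the study of perturbed
parabolic points in complex dynamics, see e.g.\ Shishikura \cite{Sh}.

\section{Summary of results}

We write $D_r(x)$, $\overline{D}_r(x)$ and $S_r(x)$ for the open disc, the
closed disc and the sphere of radius $r$ about $x$. Let $m$ be the order of
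$\lambda$ in the residue field $\overline{\mathbb{F}}_p$, so that
$|1-\lambda^n|<1$ if and only if $m\mid n$. Put $R(0)=0$ and
$R(t)=p^{-1/(p^{t-1}(p-1))}$ for $t\geq 1$, and let $s\geq 0$ be the integer
with $R(s)\leq|1-\lambda^m|<R(s+1)$. Define
\begin{equation}\label{eq sigma}
\rho=\Bigl(R(s+1)\,|1-\lambda^m|^{s(p-1)/p}\,
|1-\lambda^{mp^s}|^{1/p^s}\Bigr)^{1/m},
\qquad \sigma=\sigma(\lambda,a)=\rho/a .
\end{equation}
This is Lindahl's radius as given in \cite{L13}. It is also the radius
printed in \cite{L09}, except when $s\geq 2$ and some root of unity is
strictly closer to $\lambda^m$ than $1$ is. In that case the value in
\cite{L09} is too large and has to be replaced by (\ref{eq sigma}). We check
these assertions in Remark \ref{remark formulas}.

\begin{thmA}[General estimate \cite{L09,L13}]\label{thm general}
Every $f$ of the form (\ref{eq f}) satisfies
\[
D_\sigma(x_0)\subseteq\Delta_f(x_0)\subseteq\overline{D}_{1/a}(x_0),
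\]
and $x_0$ is its only periodic point in $D_\sigma(x_0)$. The closed disc
$\overline{D}_\sigma(x_0)$ lies in $\Delta_f(x_0)$ whenever $g$ converges on
it.
\end{thmA}

The main theorem is the following.

\begin{thmA}[Exact disc of a quadratic map \cite{L09,L13}]\label{thm quadratic}
Suppose that $p$ is odd, that $\lambda$ is not a root of unity, and that
$p^{-1}<|1-\lambda|<1$. Then for
$f(x)=x_0+\lambda(x-x_0)+a_2(x-x_0)^2$, with $a=|a_2|>0$, we have
\[
\Delta_f(x_0)=D_\tau(x_0),\qquad
\tau=\tau(\lambda,a)=|1-\lambda|^{-1/p}\sigma(\lambda,a).
\]
\end{thmA}

The proof carries over to power series after one further calculation.

\begin{thmA}[The quadratic disc is the smallest]\label{thm series}
Let $p$ and $\lambda$ be as in Theorem \ref{thm quadratic}, and let $f$ be
any series of the form (\ref{eq f}). Then
$\Delta_f(x_0)\supseteq D_{\tau(\lambda,a)}(x_0)$. Equality holds if
$|a_2|=a$ and $|a_2^2-a_3|=a^2$.
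\end{thmA}

The statement about equality is the extension obtained in \cite{L13}, and it
covers the series of \cite[Theorem 5.2]{L09}. The inclusion improves Theorem
\ref{thm general} for these multipliers, and we have not seen it stated
elsewhere.

\section{Preliminaries}

After a translation we may take $x_0=0$. We denote by $\mathcal{O}$ the ring
of integers of $\Cp$, and by $[x^j]v$ the coefficient of $x^j$ in a power
series $v$.

\subsection{Non-Archimedean power series}

\begin{lemma}\label{lemma isometry}
Let $v(x)=x\sum_{n\geq 0}c_nx^n$, where $|c_0|=1$ and $|c_n|r^n\leq 1$ for
all $n\geq 1$. Then $v$ converges and is isometric on $D_r(0)$. If these
inequalities are strict and $v$ converges on $\overline{D}_r(0)$, then $v$ is
isometric on $\overline{D}_r(0)$.
\end{lemma}

\begin{proof}
Convergence on $D_r(0)$ is clear. For $x\neq y$ in the disc concerned,
\[
\frac{v(x)-v(y)}{x-y}=c_0+\sum_{n\geq 1}c_n(x^n+x^{n-1}y+\dots+y^n).
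\]
The terms of the last sum tend to zero and have absolute value less than $1$.
\end{proof}

We use the usual substitution rule \cite[Section 4.3]{Go}: if
$v=\sum_{n\geq1}v_nx^n$ converges at $x$, if $|v_nx^n|\leq|v(x)|$ for all
$n$, and if the series $V$ converges at $v(x)$, then the formal composite
$V\circ v$ converges at $x$ to $V(v(x))$. By Lemma \ref{lemma isometry}, $f$
is isometric on $D_{1/a}(0)$, so the rule applies there with $v=f$. Hence
\emph{a disc about $0$ in $D_{1/a}(0)$ lies in $\Delta_f(0)$ as soon as $g$
converges and is one-to-one on it.}

\subsection{The formal solution}

Write $f(x)=\lambda x\,u(x)$ and $g(x)=x\sum_{n\geq 0}c_nx^n$, where
$u(0)=c_0=1$. Comparing the coefficients of $x^{n+1}$ in (\ref{eq schroder})
gives
\begin{equation}\label{eq recurrence}
(1-\lambda^n)\,c_n=\sum_{l=0}^{n-1}\lambda^l c_l\,[x^{n-l}]u^{l+1},
\qquad n\geq 1.
\end{equation}

\subsection{Arithmetic of the multiplier}

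Put $e_j=|1-\lambda^{mp^j}|$ for $j\geq0$. Let $0<|y|<1$. By the binomial
theorem, $((1+y)^k-1)/y$ is a unit if $p\nmid k$, and it is $y^{p-1}$ plus
$p$ times a unit if $k=p$. Therefore
\begin{equation}\label{eq binomial}
|1-\lambda^{mp^jk}|=e_j\quad(p\nmid k),\qquad
e_{j+1}\leq\max(e_j^{\,p},\,e_j/p),
\end{equation}
and the inequality is an equality if $e_j\neq R(1)$.

\begin{lemma}\label{lemma product}
Let $P_n=\prod_{i=1}^n|1-\lambda^i|$. Then $\rho^n/P_n<1$ for all $n\geq 1$,
and $\rho^n/P_n=p^{-1/(p-1)}$ whenever $n=mp^k$ with $k\geq s$.
\end{lemma}

\begin{proof}
Put $q_0=e_0$ and $q_j=e_j/e_{j-1}$ for $j\geq1$. All these numbers lie in
$(0,1)$. Since $R(t+1)^p=R(t)$ for $t\geq 1$, repeated use of
(\ref{eq binomial}) gives $e_j=e_0^{p^j}\geq R(1)$ for $j<s$, then
$e_s\leq e_0^{p^s}<R(1)$, and then $q_j=1/p$ for $j>s$. Thus
\[
\prod_{j\geq 0}q_j^{1/p^j}
=\Bigl(\prod_{j<s}e_j^{(p-1)/p^{j+1}}\Bigr)\,e_s^{1/p^s}\,R(s+1)=\rho^m .
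\]
By (\ref{eq binomial}), $|1-\lambda^i|$ is the product of those $q_j$ for
which $mp^j$ divides $i$. So $q_j$ occurs $\lfloor n/(mp^j)\rfloor$ times in
$P_n$, and
\[
\frac{\rho^n}{P_n}=\prod_{j\geq 0}q_j^{\{n/(mp^j)\}},
\]
where $\{\cdot\}$ is the fractional part. This product is less than $1$. For
$n=mp^k$ with $k\geq s$ it equals $\prod_{j>k}p^{-p^{k-j}}=p^{-1/(p-1)}$.
\end{proof}

\begin{remark}\label{remark formulas}
We translate (\ref{eq sigma}) into the notation of \cite{L09,L13}; nothing
below depends on this. Let $z=\lambda^m$, let $\alpha$ be a root of unity of
$p$-power order nearest to $z$, and let $R(t)\leq|\alpha-z|<R(t+1)$. Recall
that $|1-\zeta|=R(j)$ for a root of unity $\zeta$ of order $p^j$. As
$|\alpha-z|\leq|1-z|<R(s+1)$, we have $t\leq s$ and $\alpha^{p^s}=1$. By the
choice of $\alpha$,
\[
|1-z^{p^s}|=\prod_{\zeta^{p^s}=1}|\alpha\zeta-z|
=\prod_{\zeta^{p^s}=1}\max(|\alpha-z|,|1-\zeta|)
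=p^{t-s}|\alpha-z|^{p^t}.
\]
Inserting this in (\ref{eq sigma}) turns $\rho$ into the expression
$\tilde r(\lambda)$ of \cite{L13}. The radius printed in \cite{L09} is
obtained by inserting $|1-z|^{p^s-1}|\alpha-z|$ instead. The two agree if
$|\alpha-z|=|1-z|$. Otherwise $s\geq1$ and $|1-z|=|1-\alpha|=R(s)$. Then they
still agree if $s=1$, but for $s\geq 2$ the factors with $\zeta$ of order $p$
are less than $|1-z|$. For example, let $p=3$ and $\lambda=4\alpha$, with
$\alpha$ of order $9$. Then $|1-\lambda^9|=3^{-3}$, whereas
$|1-\lambda|^8|\alpha-\lambda|=3^{-7/3}$.
\end{remark}

\section{Estimates of linearization discs}

\begin{proof}[Proof of Theorem \ref{thm general}]
We have $|[x^j]u|\leq a^j$ for all $j$, and the same then holds for every
power of $u$. As $P_0=1$ and $P_n$ is non-increasing, (\ref{eq recurrence})
gives by induction
\begin{equation}\label{eq crude}
|c_n|\leq a^n/P_n .
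\end{equation}
By Lemma \ref{lemma product}, $|c_n|\sigma^n<1$ for all $n\geq 1$. Since
$\sigma<1/a$, Lemma \ref{lemma isometry} proves the assertions that
$D_\sigma(0)$ and, if $g$ converges there, $\overline{D}_\sigma(0)$ lie in
$\Delta_f(0)$. A point $x\in D_\sigma(0)$ of period $k$ satisfies
$g(x)=\lambda^kg(x)$, so $g(x)=0$ and $x=0$.

Finally, suppose that $\Delta_f(0)$ contains a point of absolute value
$r>1/a$. Then $u$ converges on $\overline{D}_r(0)$, and
$|[x^j]u|\,r^j>1=|u(0)|$ for some $j$. By the theory of Newton polygons
\cite[Chapter 6]{Go}, such a series has a zero $x\in\overline{D}_r(0)$. Then
$x\neq0$ and $\lambda g(x)=g(f(x))=0$, which contradicts the injectivity of
$g$.
\end{proof}

\section{The quadratic case}

In this section $\eps=\lambda-1$, the prime $p$ is odd, and
$p^{-1}<|\eps|<1$. Then $m=1$, and (\ref{eq binomial}) gives
\begin{equation}\label{eq threshold}
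|1-\lambda^n|=|\eps|\quad\text{if }p\nmid n,\qquad
|1-\lambda^n|<|\eps|^2\quad\text{if }p\mid n.
\end{equation}
Congruences are taken in $\mathcal{O}[[w]]$.

\subsection{Quadratic polynomials}

\begin{proof}[Proof of Theorem \ref{thm quadratic}]
Conjugating by $x\mapsto a_2x$, we may assume that $f(x)=\lambda x+x^2$.

\medskip\noindent\emph{Step 1: change of coordinate.}
The second fixed point of $f$ is $-\eps$. Put
\[
w=h(x)=\frac{x}{x+\eps},\qquad x=h^{-1}(w)=\frac{\eps w}{1-w}.
\]
Since $f(x)=x(\lambda+x)$ and $f(x)+\eps=(x+\eps)(1+x)$, the map
$F=h\circ f\circ h^{-1}$ is $F(w)=\lambda w\,u(w)$, where now
\begin{equation}\label{eq u}
u=\frac{\lambda+x}{\lambda(1+x)}=1-\frac{\eps x}{\lambda(1+x)}
\equiv 1-\eps^2(w+w^2+w^3+\cdots)\pmod{\eps^3}.
\end{equation}
We shall only need that
\begin{equation}\label{eq two facts}
u\equiv 1\pmod{\eps^2}\qquad\text{and}\qquad |[w^p]u|=|\eps|^2 .
\end{equation}

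\medskip\noindent\emph{Step 2: the coefficients.}
Let $G(w)=w\sum_{n\geq0}c_nw^n$, with $c_0=1$, solve $G\circ F=\lambda G$.
By (\ref{eq recurrence}), applied to $F$, and the congruence in
(\ref{eq two facts}),
\begin{equation}\label{eq step}
|c_n|\leq\frac{|\eps|^2}{|1-\lambda^n|}\,\max_{i<n}|c_i| .
\end{equation}
Suppose that $p\mid l$ and that $|c_i|<|c_l|$ for all $i<l$, as is the case
for $l=0$. For $l<n<l+p$ the fraction in (\ref{eq step}) equals $|\eps|$, so
$|c_n|<|c_l|$. Moreover $u^{l+1}\equiv 1+(l+1)(u-1)\pmod{\eps^4}$ and $l+1$
is a unit, so $|[w^p]u^{l+1}|=|\eps|^2$. For $n=l+p$ the term containing
$c_l$ is therefore strictly the largest in the sum (\ref{eq recurrence}), and
by (\ref{eq threshold})
\[
|c_{l+p}|=\frac{|\eps|^2}{|1-\lambda^{l+p}|}\,|c_l|>|c_l| .
\]
Thus $l+p$ has the property assumed of $l$. By induction, every multiple $l$
of $p$ satisfies
\begin{equation}\label{eq exact}
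\max_{n<l+p}|c_n|=|c_l|
=\prod_{i=1}^{l/p}\frac{|\eps|^2}{|1-\lambda^{ip}|}
=\frac{|\eps|^{l+l/p}}{P_l}.
\end{equation}
The last equality holds because the other $l-l/p$ factors of $P_l$ equal
$|\eps|$.

\medskip\noindent\emph{Step 3: the radius.}
Put $r=\tau/|\eps|=\rho\,|\eps|^{-1-1/p}$. By (\ref{eq exact}),
\[
|c_l|\,r^l=\rho^l/P_l\qquad\text{if }p\mid l.
\]
By Lemma \ref{lemma product} these numbers are at most $1$ and do not tend to
zero. As $|c_p|>1$, it follows that $r<1$, and then (\ref{eq exact}) gives
$|c_n|r^n\leq 1$ for all $n$. So $G$ is isometric on $D_r(0)$ by Lemma
\ref{lemma isometry}, and it diverges on $S_r(0)$.

By uniqueness of the formal solution, $g=\eps\,G\circ h$. The map $h$ is a
bijection from $D_{|\eps|}(0)$ onto $D_1(0)$ with $|h(x)|=|x|/|\eps|$, and
the substitution rule applies to $h$ and $h^{-1}$ on these discs. Hence $g$
converges and is one-to-one on $D_\tau(0)$, and diverges on $S_\tau(0)$. This
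sphere is non-empty, since $\tau$ is a rational power of $p$. Therefore
$\Delta_f(0)=D_\tau(0)$.
\end{proof}

\begin{remark}
The sizes of the coefficients of $g=\sum b_kx^k$ found in
\cite[Theorem 5.1]{L09} also follow. Expanding $g=\eps\,G\circ h$ gives
$\eps^nb_{n+1}=\sum_{i\leq n}(-1)^{n-i}\binom{n}{i}c_i$. For
$l=p\lfloor n/p\rfloor$ the integer $\binom{n}{l}$ is prime to $p$, and by
Step 2 the term $i=l$ is strictly the largest. Hence
$|b_{n+1}|=|c_l|/|\eps|^n=|\eps|^{\lfloor n/p\rfloor}/P_n$.
\end{remark}

\subsection{Power series}

\begin{proof}[Proof of Theorem \ref{thm series}]
Suppose first that all $a_i$ lie in $\mathcal{O}$. Then
\[
\frac{\lambda x}{f(x)}=1-\frac{a_2}{\lambda}\,x+x^2\psi(x),\qquad
\psi\in\mathcal{O}[[x]],\quad \psi(0)=\frac{a_2^2-\lambda a_3}{\lambda^2}.
\]
This time define $w=h(x)$ by $1/w=a_2+\lambda\eps/x$, so that
$x=\lambda\eps w/(1-a_2w)$. For $F=h\circ f\circ h^{-1}=\lambda w\,u(w)$ we
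get
\[
\frac{1}{F(w)}=a_2+\frac{\lambda\eps}{f(x)}
=\frac{1}{\lambda w}+\eps x\psi(x),
\]
and consequently
\[
u=\frac{1}{1+\lambda\eps wx\psi(x)}
\equiv 1-\eps^2(a_2^2-a_3)\frac{w^2}{1-a_2w}\pmod{\eps^3}.
\]
The new map $h$ has the properties used in Step 3, and
$g=\lambda\eps\,G\circ h$.

If $|a_2|=|a_2^2-a_3|=1$, then (\ref{eq two facts}) holds, and Steps 2 and 3
give $\Delta_f(0)=D_{\tau(\lambda,1)}(0)$. Without this assumption we still
have $u\equiv1\pmod{\eps^2}$, and hence (\ref{eq step}). By
(\ref{eq threshold}) and induction,
$\max_{n<l+p}|c_n|\leq|\eps|^{l+l/p}/P_l$ whenever $p\mid l$. With the number
$r<1$ of Step 3 this gives $|c_n|r^n\leq 1$ for all $n$, so that
$\Delta_f(0)\supseteq D_{\tau(\lambda,1)}(0)$.

For general $f$, apply the above to $bf(x/b)$, where $b\in\Cp$ and
$|b|\geq a$. Letting $|b|$ tend to $a$ proves the inclusion, and taking
$b=a_2$ proves the statement about equality.
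\end{proof}

\end{document}
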